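\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cW}{{\cal W}}
\newcommand{\oQ}{\ov Q}
\newcommand{\oC}{\ov C}
\newcommand{\oE}{\ov E}
\newcommand{\oF}{\ov F}
\newcommand{\oX}{\ov X}
\newcommand{\og}{\ov g}
\newcommand{\oy}{\ov\psi}
\newcommand{\of}{\ov\phi}
\newcommand{\nn}{{\sf n}}

\begin{document}

\begin{center}
{\Large The Exact Completion Terms for the EP Model\\[2mm] and for Exotic Invariants in Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dixon conjectured that the Exotic Invariant of the EP model can be completed to a solution of the Master Equation by certain terms of second order in its coupling. We show that this is false for every choice of their coefficients, and we find the correct Completion Terms in closed form. They stop at fourth order, and no completion by field terms alone stops earlier. The same formula works for any K\"ahler potential, superpotential and gauge group, so it also completes the Exotic Model. With several chiral dotted spinor superfields there is a new constraint. A renormalizable completion exists if and only if these superfields take values in a left-symmetric algebra whose commutator is represented by the coupling matrices. The flavour algebra $gl(n)$ satisfies this constraint, and no semisimple algebra does.
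\end{abstract}

\section{Introduction}

The paper E4 \cite{E4} couples two massive chiral multiplets $E,P$ to a chiral dotted spinor superfield (CDSS) through an Exotic Invariant $\cA_X$. It conjectures that terms of order $g^2$, $g\og$ and $\og^2$, with nine unknown coefficients, complete $\cA+g\cA_X+\og\ov\cA_X$ to a solution of the Master Equation. Second-order terms are also used for the gauged model in E5 \cite{E5} and for the Exotic Model in E6 \cite{E6}. Here we construct the exact completion for all these theories (Theorem \ref{T1}), disprove the conjecture (Theorem \ref{T2}), and determine when several CDSS can be coupled together (Theorem \ref{T3}).

The Exotic Invariants and their superpotential constraint are due to Dixon \cite{Cyb,E2,E3,E4}. The closest earlier result is in section 2.3 of E6. It lists a $g^2$ term that agrees with ours up to an overall sign, and a mixed term with undetermined coefficients, and nothing of higher order. We know of no earlier solution to all orders. Our method is to treat the CDSS as a spinor connection. That idea is borrowed from the covariantly chiral superfields of ordinary gauge theory \cite{GGRS}. Deformations of the Master Equation are discussed in general in \cite{BH}, and for supersymmetric gauge theories with the usual multiplets in \cite{Brandt}.

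\section{The Action $\cA$ and its supercharges}

We use the conventions of the transformation tables of E4. Indices are raised with $\epsilon$, so that $u_\alpha w^\alpha=-u^\alpha w_\alpha$. For an odd spinor, field or operator, we write
\begin{equation}
Q^2=\tfrac12Q_\alpha Q^\alpha,\qquad \phi^2=\tfrac12\phi_\da\phi^\da,\qquad\text{and so on.}
\end{equation}
When the two components anticommute, $Q_\beta Q^\alpha=\delta^\alpha_\beta Q^2$ and any product of three vanishes. Conjugation exchanges barred with unbarred symbols and dotted with undotted indices, and keeps the order of factors. We put $\Box=-\frac12\pa^{\alpha\da}\pa_{\alpha\da}$, and $\simeq$ means equality up to a total derivative.

The theory has matter multiplets and $N$ CDSS multiplets,
\begin{equation}
(A^i,\ \psi^i_\alpha=Q_\alpha A^i,\ F^i=Q^2A^i),\qquad
(\phi^a_\da,\ X^a_{\alpha\da}=Q_\alpha\phi^a_\da,\ \chi^a_\da=Q^2\phi^a_\da).
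\end{equation}
We call both kinds chiral, and write $Z$ for any of the lowest components $A^i,\phi^a_\da$. Thus $\oQ_\da Z=0$. There may also be gauge multiplets in the Wess--Zumino gauge, with potential $V_{\alpha\da}$ and ghost $\omega$. The gauge group acts linearly on $A$ and on $\phi$. All auxiliary fields are kept, and gauge fixing is left out.

We need only the following standard facts \cite{GGRS,Brandt}. The supercharges are odd derivations that commute with $\pa$, preserve gauge invariance, and satisfy
\begin{equation}
\{Q_\alpha,Q_\beta\}=\{\oQ_\da,\oQ_\db\}=0,\qquad
\{Q_\alpha,\oQ_\da\}=\pa_{\alpha\da}-\cG(V_{\alpha\da}).
\label{alg}
\end{equation}
Here $\cG(u)$ is the gauge transformation with parameter $u$. The supercharges preserve the algebra generated by the antichiral and gauge multiplets. On fields other than ghosts the nilpotent BRS operator is
\begin{equation}
\delta=C^\alpha Q_\alpha+\oC^\da\oQ_\da+\xi\cdot\pa+\cG(\omega).
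\label{delta}
\end{equation}
Also $\delta C=\delta\oC=0$ and $\delta\xi^{\alpha\da}=-C^\alpha\oC^\da$, while $\delta\omega$ contains only ghosts and $V$. All components below follow from (\ref{alg}) and the product rule
\begin{equation}
Q^2(ab)=(Q^2a)\,b+a\,Q^2b-(-1)^{|a|}\,Q^\alpha a\,Q_\alpha b .
\label{prod}
\end{equation}

\subsection{Field parts of the action}

The action is $\cA=\cA_{\rm Fields}+\cA_{\rm PseudoFields}$, with
\begin{equation}
\cA_{\rm Fields}=\int d^4x\left\{Q^2\oQ^2\cK+Q^2\cW+\oQ^2\ov\cW\right\}+\cA_{\rm Gauge}.
\label{fields}
\end{equation}
Here $\cK$ is any gauge invariant scalar polynomial in the fields and their derivatives, real up to a total derivative. The superpotential $\cW$ is a gauge invariant scalar polynomial in $Z$. The term $\cA_{\rm Gauge}$ is a supersymmetric action for the gauge multiplets alone.

The EP model has $N=1$, no gauge fields, and
\begin{equation}
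\cK=E\oE+P\ov P+a_2\,\phi^\da\pa_{\alpha\da}\of^\alpha+a_3\,\phi^\da\chi_\da+\ov a_3\,\of^\alpha\ov\chi_\alpha,
\qquad \cW=mEP .
\label{EP}
\end{equation}
From now on $\psi,F$ without a label belong to $E$. Equation (\ref{prod}) gives
\begin{align}
Q^2\oQ^2(E\oE)&=F\oF-\psi^\alpha\pa_{\alpha\da}\oy^\da+E\Box\oE,\nonumber\\
Q^2\oQ^2(\phi^\da\pa_{\alpha\da}\of^\alpha)&=\chi^\da\pa_{\alpha\da}\ov\chi^\alpha+\phi^\da\pa_{\alpha\da}\Box\of^\alpha+X^{\beta\da}\pa_{\alpha\da}\pa_{\beta\db}\oX^{\alpha\db},\nonumber\\
Q^2\oQ^2(\phi^\da\chi_\da)&\simeq2\phi^\da\Box\chi_\da+X^{\alpha\da}\Box X_{\alpha\da},\nonumber\\
Q^2(EP)&=FP+EF_P-\psi^\alpha\psi_{P\alpha}.
\end{align}
These are the terms of E4, with $a_0=a_1=1$ as in its tables.

\subsection{PseudoField parts of the action}

Each field $\Phi$ has a pseudofield $\Phi^*$ of the opposite parity, and
\begin{equation}
\cA_{\rm PseudoFields}=\int d^4x\sum_\Phi\Phi^*\,\delta\Phi-K_{\alpha\da}C^\alpha\oC^\da .
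\label{pseudo}
\end{equation}
The pseudofields of $E,\psi_\alpha,F$ are called $\Gamma,Y^\alpha,\Lambda$.

\section{The Exotic Invariant and the operator $r_\da$}

Choose polynomial vector fields $v_a=v_a^i(A)\,\pa/\pa A^i$ and a bilinear product $(x\cdot y)^c=f^c_{ab}x^ay^b$ on $\mathbb C^N$. Both are required to be gauge covariant. Define an odd derivation $r_\da$, commuting with $\pa$, by
\begin{equation}
\begin{gathered}
r_\da A^i=\phi^a_\da\,v^i_a(A),\qquad r_\da\phi^c_\db=f^c_{ab}\,\phi^a_\da\phi^b_\db,\\
r_\da(Q_\beta Z)=-Q_\beta(r_\da Z),\qquad r_\da(Q^2Z)=Q^2(r_\da Z).
\end{gathered}
\label{rdef}
\end{equation}
It vanishes on the antichiral multiplets, the gauge multiplets and the ghosts. Its conjugate is $\ov r_\alpha$. The Exotic Invariant is
\begin{equation}
\cA_X=\int d^4x\Big\{Q^2\oQ_\da r^\da\cK+\sum_\Phi\Phi^*\,\oC^\da r_\da\Phi\Big\}.
\label{AX}
\end{equation}

Three constraints will be needed:
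\begin{align}
&r_\da\cW=0,\label{C1}\\
&(x\cdot y)\cdot z-x\cdot(y\cdot z)=(y\cdot x)\cdot z-y\cdot(x\cdot z),\label{C2}\\
&[v_a,v_b]=-(f^c_{ab}-f^c_{ba})\,v_c .\label{C3}
\end{align}
When $\cW$ depends only on $A$, the first is the known constraint $v_a\cW=0$. The second defines a \emph{left-symmetric} algebra, a notion due to Vinberg and Koszul; see \cite{Burde}. For linear vector fields, $v^i_a=(T_aA)^i$, the third reads
\begin{equation}
[T_a,T_b]=(f^c_{ab}-f^c_{ba})\,T_c .
\label{C3T}
\end{equation}
For one CDSS we take $f=0$. Then (\ref{C2}) and (\ref{C3}) hold automatically.

\section{The coefficients $b_1,\ldots,b_{11}$ in the EP model}

For the EP model take $v=E\,\pa/\pa E-P\,\pa/\pa P$, which annihilates $mEP$. Then (\ref{rdef}) gives
\begin{equation}
r_\da E=\phi_\da E,\quad
r_\da\psi_\beta=\phi_\da\psi_\beta-X_{\beta\da}E,\quad
r_\da F=\phi_\da F+X^\beta{}_\da\psi_\beta+\chi_\da E,
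\label{rE}
\end{equation}
with opposite signs for $P$. Since $\oQ_\da r^\da(E\oE)=-\phi^\da E\oy_\da$, equation (\ref{AX}) becomes $\cA_X=\cA_{X,E}-\cA_{X,P}$, where
\begin{align}
\cA_{X,E}=\int d^4x\Big\{&\phi^\da\big[(E\Gamma+\psi^\beta Y_\beta+\Lambda F)\oC_\da+\psi^\alpha\pa_{\alpha\da}\oE-F\oy_\da\big]\nonumber\\
&+X^{\beta\da}\big[(-EY_\beta+\psi_\beta\Lambda)\oC_\da-\psi_\beta\oy_\da-E\pa_{\beta\da}\oE\big]
+\chi^\da\big[E\Lambda\oC_\da-E\oy_\da\big]\Big\}.
\end{align}
The eleven signs, read in order, are exactly the values of $b_1,\ldots,b_{11}$ in E4. So (\ref{AX}) is the invariant of E4 itself, with no change of variables or normalization.

\section{The Master Equation}

With left derivatives, the Master Equation for an action $S$ is
\begin{equation}
{\cal M}=\int d^4x\sum_\Phi\frac{\delta S}{\delta\Phi^*}\frac{\delta S}{\delta\Phi}
+\frac{\pa S}{\pa K_{\alpha\da}}\frac{\pa S}{\pa\xi^{\alpha\da}}=0 .
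\label{ME}
\end{equation}
Suppose that $S$ is a functional $S_{\rm Fields}$ of the fields, plus (\ref{pseudo}) with $\delta$ replaced by another odd derivation $\delta'$ that acts in the same way on the constant ghosts. Then
\begin{equation}
{\cal M}=\delta'S_{\rm Fields}+\int d^4x\sum_\Phi(-1)^{|\Phi^*|}\,\Phi^*\,\delta'^{\,2}\Phi .
\label{split}
\end{equation}
So we need a nilpotent $\delta'$ and a field action that it annihilates.

\section{The Nilpotent BRS operator $\delta'$ and its table}

Define
\begin{equation}
Q'_\alpha=Q_\alpha+\og\,\ov r_\alpha,\qquad \oQ'_\da=\oQ_\da+g\,r_\da,\qquad
\delta'=\delta+g\rho+\og\,\ov\rho,
\end{equation}
where $\rho=\oC^\da r_\da$ and $\ov\rho=C^\alpha\ov r_\alpha$. For the $E$ multiplet this gives
\begin{equation}
\boxed{\begin{array}{lcl}
\delta'E&=&C^\beta\psi_\beta+\xi\cdot\pa E+g\,\oC^\da\phi_\da E\\[1mm]
\delta'\psi_\beta&=&\oC^\da\pa_{\beta\da}E+C_\beta F+\xi\cdot\pa\psi_\beta+g\,\oC^\da(\phi_\da\psi_\beta-X_{\beta\da}E)\\[1mm]
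\delta'F&=&\oC^\da\pa_{\beta\da}\psi^\beta+\xi\cdot\pa F+g\,\oC^\da(\phi_\da F+X^\beta{}_\da\psi_\beta+\chi_\da E)
\end{array}}
\end{equation}
For $P$ replace $g$ by $-g$. The CDSS transformations of the EP model do not change.

\begin{lemma}
The operators $r_\da$ anticommute with $Q_\beta$, $\oQ_\db$ and $\ov r_\beta$. They anticommute with each other if and only if (\ref{C2}) and (\ref{C3}) hold. In that case $Q',\oQ'$ satisfy (\ref{alg}), and $\delta'^{\,2}=0$.
\end{lemma}

\begin{proof}
The operator $r$ maps the chiral multiplets to covariant polynomials in the chiral multiplets, without derivatives. It therefore commutes, in the graded sense, with $\cG(V)$ and $\cG(\omega)$. It also follows that $\ov r$ annihilates these polynomials, and similarly for the conjugates. Hence $\{r,\ov r\}=0$.

The derivations $\{r,Q\}$, $\{r,\oQ\}$ and $\{r,r\}$ vanish on the antichiral and gauge multiplets, because $Q,\oQ$ preserve the algebra of those fields and $r$ annihilates it. It remains to test them on the chiral multiplets.

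First, $\{r_\da,Q_\beta\}Z=0$ by definition. On $Q^\gamma Z$ this anticommutator gives $(\delta^\gamma_\beta Q^2-Q_\beta Q^\gamma)r_\da Z=0$. On $Q^2Z$ it gives $Q_\beta Q^2r_\da Z=0$. So $\{r,Q\}=0$.

Next, the Jacobi identity and (\ref{alg}) give
\begin{equation}
[Q,\{r,\oQ\}]=[\{Q,r\},\oQ]+[\pa-\cG(V),r]=0 ,
\end{equation}
and in the same way $[Q,\{r,r\}]=0$. A derivation that commutes with $Q$ and vanishes on $Z$ vanishes on the whole multiplet. We have $\{r,\oQ\}Z=0$, since $\oQ Z=0$ and $rZ$ is a polynomial in $Z$. So $\{r,\oQ\}=0$.

For $\{r,r\}$, put $\zeta^a=\oC^\da\phi^a_\da$. Then $\rho\zeta=\zeta\cdot\zeta$, and
\begin{equation}
\begin{split}
\rho^2A^i&=\tfrac12\zeta^a\zeta^b\big\{(f^c_{ab}-f^c_{ba})v_c+[v_a,v_b]\big\}^i,\\
\rho^2\phi_\db&=(\zeta\cdot\zeta)\cdot\phi_\db-\zeta\cdot(\zeta\cdot\phi_\db).
\end{split}
\label{rho2}
\end{equation}
Since $\zeta$ is odd, both vanish when (\ref{C2}) and (\ref{C3}) hold. Conversely, take $\oC^{\dot1}=1$, $\oC^{\dot2}=0$ and $\db=\dot2$. Then $\zeta=\phi_{\dot1}$ and $\phi_{\dot2}$ are independent odd variables, and the vanishing of (\ref{rho2}) gives back (\ref{C2}) and (\ref{C3}).

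These relations and their conjugates show that $Q',\oQ'$ satisfy (\ref{alg}). They also show that $\rho$ and $\ov\rho$ anticommute with each term of (\ref{delta}). On the ghosts, $\{\delta,\rho\}$ vanishes because their variations contain no chiral fields, and likewise for $\ov\rho$. Together with $\rho^2=\ov\rho^2=\{\rho,\ov\rho\}=0$, this gives $\delta'^{\,2}=0$.
\end{proof}

\section{Completion of the action: the exact form of $\cA_{\rm Completed}$}

\subsection{The general formula}

\begin{theorem}\label{T1}
Assume (\ref{C1}), (\ref{C2}) and (\ref{C3}). Then
\begin{equation}
\begin{split}
\cA_{\rm Completed}={}&\int d^4x\Big\{Q'^2\oQ'^2\cK+Q^2\cW+\oQ^2\ov\cW+\sum_\Phi\Phi^*\delta'\Phi\Big\}\\
&+\cA_{\rm Gauge}-K_{\alpha\da}C^\alpha\oC^\da
\end{split}
\label{completed}
\end{equation}
is real and satisfies the Master Equation. It equals $\cA+g\cA_X+\og\ov\cA_X$ plus terms of order $g^p\og^q$, with $p,q\le2$ and $p+q\ge2$, that contain no pseudofields.
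\end{theorem}

\begin{proof}
By the Lemma, $\delta'$ is nilpotent. On gauge invariant polynomials,
\[
\delta'\simeq C^\alpha Q'_\alpha+\oC^\da\oQ'_\da,\qquad \{Q'_\alpha,\oQ'_\da\}=\pa_{\alpha\da}.
\]
So on these polynomials $Q'$ and $\oQ'$ anticommute up to total derivatives. Hence
\[
Q'_\alpha Q'^2\oQ'^2\cK=0,\qquad \oQ'_\da Q'^2\oQ'^2\cK\simeq Q'^2\oQ'_\da\oQ'^2\cK=0 .
\]
The operator $\ov r$ vanishes on chiral multiplets, so $Q^2\cW=Q'^2\cW$. This is annihilated by $Q'$, and
\[
\oQ'_\da Q'^2\cW\simeq g\,Q'^2r_\da\cW=0 .
\]
The conjugate term is treated in the same way, and $\delta'\cA_{\rm Gauge}=\delta\cA_{\rm Gauge}=0$. Thus both terms of (\ref{split}) vanish.

Conjugation exchanges $Q'$ and $\oQ'$, and $Q'^2\oQ'^2\cK\simeq\oQ'^2Q'^2\cK$. So the action is real. Finally, the Lemma gives
\begin{equation}
\oQ'^2=\oQ^2+g\,\oQ_\da r^\da+g^2r^2,\qquad Q'^2=Q^2+\og\,Q_\alpha\ov r^\alpha+\og^2\ov r^2 .
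\label{expand}
\end{equation}
This bounds the degrees and shows that the coefficient of $g$ is (\ref{AX}). By reality, the coefficient of $\og$ is its conjugate.
\end{proof}

\subsection{The Completion Terms of the EP model}

Write $Q'^2\oQ'^2(E\oE)=\sum g^p\og^qL_{pq}[E]$. The Completion Terms are
\begin{equation}
\sum_{p+q\ge2}g^p\og^q\int d^4x\,\big\{L_{pq}[E]+(-1)^{p+q}L_{pq}[P]\big\},
\label{EPcompletion}
\end{equation}
where $L_{qp}\simeq\ov L_{pq}$ and
\begin{align}
L_{20}={}&-\tfrac12\phi^\da\phi_\da F\oE+\phi^\da X_{\beta\da}\psi^\beta\oE-\tfrac12X^{\beta\da}X_{\beta\da}E\oE-\phi^\da\chi_\da E\oE,\label{L20}\\
L_{11}={}&\phi^\da\of^\beta E\pa_{\beta\da}\oE+\phi^\da\of^\beta\psi_\beta\oy_\da-\phi^\da\oX_{\beta\da}\psi^\beta\oE-\of^\beta X_{\beta\da}E\oy^\da\nonumber\\
&+X^{\beta\da}\oX_{\beta\da}E\oE+\phi^\da(\pa_{\beta\da}\of^\beta)E\oE,\label{L11}\\
L_{21}={}&(X_{\alpha\da}\phi^\da E+\phi^2\psi_\alpha)\,\of^\alpha\oE,\label{L21}\\
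L_{22}={}&\phi^2\of^2E\oE .\label{L22}
\end{align}
The first nine terms are those of the ansatz in E4, with
\begin{equation}
(b_{12},\ldots,b_{20})=(-\tfrac12,\ 1,\ -\tfrac12,\ -1,\ 1,\ 1,\ -1,\ -1,\ 1).
\end{equation}
That ansatz needs three corrections. The second-order terms for $E$ and $P$ must be added, whereas E4 subtracts them. The last term of (\ref{L11}) must be included; a term of this form does appear in E6. And the third- and fourth-order terms must be included.

To derive these formulae, start from
\begin{equation}
\oQ'^2(E\oE)=E\,k_*,\qquad k_*=\oF-g\,\phi^\da\oy_\da+g^2\phi^2\oE,
\label{kstar}
\end{equation}
and apply the second operator in (\ref{expand}). Its first part gives $L_{20}=\oE\,Q^2(\phi^2E)$. This is (\ref{L20}), because
\[
Q_\alpha\phi^2=X_{\alpha\da}\phi^\da,\qquad Q^2\phi^2=-\phi^\da\chi_\da-\tfrac12X^{\alpha\da}X_{\alpha\da}.
\]
Its second part, with the conjugate of (\ref{rE}), gives
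\begin{align*}
L_{11}&=Q_\alpha\big[\phi^\da E\,(\of^\alpha\oy_\da-\oX^\alpha{}_\da\oE)\big]\\
&=(X^{\alpha\da}E-\phi^\da\psi^\alpha)(\oX_{\alpha\da}\oE-\of_\alpha\oy_\da)+\phi^\da E\,\pa_{\alpha\da}(\of^\alpha\oE),\\
L_{21}&=Q_\alpha(\phi^2E)\,\of^\alpha\oE .
\end{align*}
Its third part gives $L_{22}=\phi^2E\,\ov r^2\oE$, and $\ov r^2\oE=\of^2\oE$.

\subsection{The gauged EP model and the Exotic Model}\label{XM}

The models of E5 and E6 have one neutral CDSS, canonical matter kinetic terms, and a counting operator $v=\sum_in_iA^i\pa/\pa A^i$ that annihilates $\cW$. We use the fields before any shift by vacuum expectation values. A CDSS mass term, as in E6, is a term proportional to $\phi^2$ in $\cW$. It satisfies (\ref{C1}) because $f=0$.

Theorem \ref{T1} therefore applies. In the calculation just given, the only change is that $Q_\alpha\oy_\da$ is now a covariant derivative. So the exact Completion Terms of these models are
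\begin{equation}
\sum_i\ \sum_{p+q\ge2}n_i^{\,p+q}\,g^p\og^q\int d^4x\,L_{pq}[A^i],
\end{equation}
with a covariant derivative on $\ov A_i$ in (\ref{L11}).

\subsection{A change of variables that leaves one Completion Term}\label{seagull}

The completed EP model has a simple interpretation. Let $\nn$ be the charge operator that equals $+1$ on the multiplets of $E,\ov P$, equals $-1$ on those of $\oE,P$, and vanishes on the CDSS. Put
\begin{equation}
\nabla_\alpha=Q'_\alpha+\og\,\of_\alpha\nn,\qquad \ov\nabla_\da=\oQ'_\da-g\,\phi_\da\nn .
\end{equation}
Then $\ov\nabla E=\nabla\oE=0$ and $\{\nabla,\nabla\}=\{\ov\nabla,\ov\nabla\}=0$, while
\begin{equation}
\begin{aligned}
\{\nabla_\alpha,\ov\nabla_\da\}&=\cD_{\alpha\da}=\pa_{\alpha\da}-U_{\alpha\da}\nn,
& U_{\alpha\da}&=gX_{\alpha\da}-\og\oX_{\alpha\da},\\
[\ov\nabla_\db,\cD_\alpha{}^\da]&=\delta^\da_\db\,w_\alpha\nn,
& w_\alpha&=\og\,\ov\chi_\alpha-g\,\pa_{\alpha\da}\phi^\da .
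\end{aligned}
\label{sqed}
\end{equation}
Introduce the new fields
\begin{equation}
\psi'_\alpha=\nabla_\alpha E=\psi_\alpha+\og\,\of_\alpha E,\qquad
F'=\nabla^2E=F-\og\,\of^\alpha\psi_\alpha+\og^2\of^2E,
\end{equation}
and likewise for $P$ and the conjugates. This map has a polynomial inverse. We extend it to the pseudofields by keeping $\sum\Phi^*d\Phi$ fixed, which preserves the Master Equation.

From (\ref{sqed}) we get $\nabla_\alpha\oF'=\cD_{\alpha\da}\oy'^\da+w_\alpha\oE$. On neutral polynomials $\nabla=Q'$ and $\ov\nabla=\oQ'$, so
\begin{align}
Q'^2\oQ'^2(E\oE)=\nabla^2(E\oF')={}&F'\oF'-\psi'^\alpha\cD_{\alpha\da}\oy'^\da-\tfrac12E\,\cD^{\alpha\da}\cD_{\alpha\da}\oE-\psi'^\alpha w_\alpha\oE\nonumber\\
&-\ov w^\da\oy'_\da E+\tfrac12\pa_{\alpha\da}(gX+\og\oX)^{\alpha\da}E\oE .
\end{align}
Substituting the old fields reproduces (\ref{L20})--(\ref{L22}). The mass term $\nabla^2(mEP)$ keeps its form. The operator
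\[
\delta'=C^\alpha\nabla_\alpha+\oC^\da\ov\nabla_\da+\xi\cdot\pa+(g\,\oC^\da\phi_\da-\og\,C^\alpha\of_\alpha)\nn
\]
is of at most first order in the couplings when it acts on the new fields.

So the matter action is that of supersymmetric QED, with a composite vector multiplet made from the CDSS. In these variables the only term beyond first order is
\begin{equation}
-\tfrac12\int d^4x\;U^{\alpha\da}U_{\alpha\da}\,(E\oE+P\ov P).
\end{equation}
The price is that the first-order term is no longer $g\cA_X+\og\ov\cA_X$. It has changed by the BRS-exact term that the change of variables generates.

\section{Why the Completion Terms cannot stop at second order}

\begin{theorem}\label{T2}
In the EP model, let $\cB$ be any translation invariant local polynomial functional of the fields, without pseudofields or ghosts. Suppose that $\cA+g\cA_X+\og\ov\cA_X+\cB$ satisfies the Master Equation, and let $\kappa$ be the coefficient of $F\oF$ in this action. Then the action contains
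\begin{equation}
\kappa\,g^2\phi^2F\oE\qquad\text{and}\qquad\kappa\,g^2\og^2\,\phi^2\of^2E\oE .
\label{forced}
\end{equation}
If $\cB$ is also Lorentz invariant and of dimension at most four, then the whole part bilinear in the $E$ multiplet and its conjugate, and independent of the $P$ multiplets, is $\kappa\int d^4x\,Q'^2\oQ'^2(E\oE)$. The same statements hold for $P$.
\end{theorem}

Here $\phi$ has dimension $\frac12$ and $E$ has dimension $1$. The ansatz of E4 has $\kappa=1$ and contains no term $\phi^2\of^2E\oE$. So the conjecture fails for every $g\neq0$ and every choice of $b_{12},\ldots,b_{20}$, and changing the relative sign of $E$ and $P$ does not save it. More generally, if $\cB$ is a power series in $g,\og$ that starts at second order, then $\kappa=1+\cdots$ and a fourth-order term is unavoidable.

\begin{proof}
By (\ref{split}), the Lagrangian is annihilated by $Q'$ and $\oQ'$ up to total derivatives. These operators preserve the degree in each matter multiplet and in each conjugate multiplet. So the same is true of the part $\ell$ described in the theorem. Integrate by parts to write
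\[
\ell=E\,k_0+\psi^\alpha k_\alpha+F\,k ,
\]
with no derivatives on $E,\psi,F$. An expression of this form is a total derivative only if it is zero, as its variational derivatives with respect to $E,\psi,F$ show. The expression
\[
Q'_\beta\ell=E\,Q'_\beta k_0+\psi_\beta k_0-\psi^\alpha Q'_\beta k_\alpha+F\,(k_\beta+Q'_\beta k)
\]
has this form, so it vanishes. Hence $k_\beta=-Q'_\beta k$ and $k_0=Q'^2k$, which means that $\ell=Q'^2(Ek)$. Next,
\[
\oQ'_\da\ell\simeq Q'^2\big[E\,(\oQ_\da k+g\phi_\da k)\big]
\]
has the same form. Its coefficient of $F$ gives
\begin{equation}
\oQ_\da k+g\,\phi_\da k=0 .
\label{keq}
\end{equation}

Let $I$ be the ideal generated by $X,\chi,\oX,\ov\chi$ and all differentiated fields. It is preserved by $Q'$ and $\oQ'$, and it contains every total derivative. Modulo $I$, both supercharges annihilate $\phi$ and $\of$, and
\[
k\equiv h\,\oF+h^\da\oy_\da+h_0\oE ,
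\]
where $h,h^\da,h_0$ are polynomials in $\phi,\of$. The constant term of $h$ is $\kappa$. Equation (\ref{keq}) becomes
\[
h_\db\oF+h_0\oy_\db+g\,\phi_\db\,(h\oF+h^\da\oy_\da+h_0\oE)=0 .
\]
This gives $h_\db=-g\phi_\db h$ and $h_0=g^2\phi^2h$. Thus $k\equiv hk_*$, with $k_*$ as in (\ref{kstar}), and this yields the first term of (\ref{forced}).

Modulo $I$, the operator $Q'_\alpha$ acts on expressions linear in $\oE,\oy,\oF$ as multiplication by $\og\,\of_\alpha$. So $k_0\equiv\og^2\of^2k$. Its coefficient of $\oE$ is $g^2\og^2\phi^2\of^2h=\kappa g^2\og^2\phi^2\of^2$, which is the second term of (\ref{forced}).

Under the extra hypothesis, $k$ is a scalar of dimension at most two. It is then a combination of $\oF$, $\phi^\da\oy_\da$, $\phi^2\oE$, $\of^2\oE$ and $\oE$. No nonzero combination of these lies in $I$, and $h$ is constant. So $k=\kappa k_*$ exactly. For $P$, reverse the signs of $g$ and $\og$.
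\end{proof}

The theorem extends to the models of section \ref{XM}. It is compatible with $\delta'$ to set to zero the gauge multiplets, the ghost $\omega$ and all matter multiplets but one. So the fourth-order term is required there for every multiplet with $n_i\ne0$.

\section{Completion with several CDSS: the left-symmetric constraint}

Now take a renormalizable theory with $N$ CDSS. This means that $\cK$ is $\ov A_iA^i$ plus gauge invariant CDSS terms of the kinds in (\ref{EP}), that $\cW(A)$ is at most cubic, and that $\cA_{\rm Gauge}$ is the usual gauge action. Let $v_a^i=(T_aA)^i$ be gauge covariant, with $v_a\cW=0$, and fix $g\ne0$. The matrices $T_a$ are given, but no product $f$ is assumed.

The dimensions are those of \cite{E2,E6}. The fields $\phi$ and $\of$ have dimension $\frac12$. The fields $A,X,V$ and their conjugates have dimension $1$, the other spinors $\frac32$, and the auxiliary scalars $2$. The ghosts $C,\oC$ have dimension $-\frac12$, and $\Phi^*$ has dimension $4-\dim\Phi$.

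A \emph{renormalizable completion} is a solution $\cA+\cB$ of the Master Equation, where $\cB$ is a Poincar\'e invariant local functional of ghost number zero with two properties.
\begin{enumerate}
\item[(i)] Each term has dimension at most four and has at least three factors besides $C,\oC$. No term contains $\xi$, $K$, $\omega$ or $\omega^*$.
\item[(ii)] The cubic terms with one CDSS field and two matter fields or matter pseudofields, conjugates included, are those of $g\cA_X+\og\ov\cA_X$. These terms do not depend on $f$.
\end{enumerate}
Apart from this, $\cB$ is arbitrary. It may change the CDSS transformations and may be nonlinear in the pseudofields.

\begin{theorem}\label{T3}
A renormalizable completion exists if and only if $\mathbb C^N$ has a gauge covariant left-symmetric product that satisfies (\ref{C3T}). When it does, (\ref{completed}) is such a completion.
\end{theorem}

\begin{proof}
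Given the product, Theorem \ref{T1} applies. The operator $r$ has dimension $\frac12$ and adds one field, so (i) and (ii) hold.

Conversely, let $S=\cA+\cB$ be a renormalizable completion. Its BRS operator $s$, with $s\Phi=\delta S/\delta\Phi^*$ and $s\Phi^*=\delta S/\delta\Phi$, is nilpotent by the Master Equation. Consider the terms that $\cB$ adds to $s\phi$ and to $sA$. They have ghost number one, at least two factors besides $C,\oC$, and dimension at most $\frac12$ and $1$ respectively.

These terms contain no pseudofields. Indeed, a term with $j$ pseudofields has $j+1$ factors of $C,\oC$, and each pseudofield has dimension at least two. Its dimension is therefore at least $\frac32$ for $j=1$, and at least $\frac52$ for $j\ge2$. They contain no derivatives either, since a derivative would also make the dimension at least $\frac32$.

Set $C=\xi=0$, which is compatible with $s$. Then $s\omega$ is quadratic in $\omega$. With $\zeta^a=\oC^\da\phi^a_\da$, Lorentz invariance leaves
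\begin{align}
s\phi^c_\db&=\cG(\omega)\phi^c_\db+g\,f^c_{ab}\,\zeta^a\phi^b_\db+\oC_\db\,u^c_{ab}\,\of^{a\alpha}\of^b_\alpha,\label{sphi}\\
sA&=\cG(\omega)A+g\,\zeta^aT_aA+R,\label{sA}
\end{align}
for some constants $f$ and $u$. The other contraction of $\oC\phi\phi$ has been absorbed in $f$ by the Schouten identity. In (\ref{sA}), property (ii) fixes the term $\oC\phi A$ and excludes $\oC\phi\ov A$. The remainder $R$ is a sum of monomials of the types
\[
\oC\,\of\,X,\qquad \oC\,\of\,\oX,\qquad \oC\,\of\,V,\qquad \oC\,\phi\,\of\,\of,\qquad \oC\,\phi\,\phi\,\phi .
\]

Use this $f$ to define $\rho$ on $\phi$ and $A$ as in (\ref{rdef}). The variation of the last term of (\ref{sphi}) always keeps a factor $\of$. So the $\omega\phi\phi$ terms of $s^2\phi=0$ say that $f$ is gauge covariant, and the $\phi\phi\phi$ terms say that $g^2\rho^2\phi=0$.

Similarly, $sR$ contains no monomial $\phi\phi A$. The variations of the first four types keep a factor $\of$ or a vector field. The variation of the last type contains no $A$, by (\ref{sphi}). So the $\phi\phi A$ terms of $s^2A=0$ say that $g^2\rho^2A=0$. As shown after (\ref{rho2}), these two equations imply (\ref{C2}) and (\ref{C3T}).
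\end{proof}

If $\cB$ is instead a formal series in $g,\og$ with no term of order zero, the same proof applies to the coefficient of $g^2$.

Suppose that the $T_a$ are linearly independent. Theorem \ref{T3} says that they must span a Lie algebra, and that its bracket must be the commutator of a left-symmetric product. This is impossible for a semisimple algebra. That fact is well known \cite{Burde}, and we recall the proof.

Put $L_xy=x\cdot y$. By (\ref{C2}), $L$ is a representation. The identity map is a 1-cocycle for it, since $[x,y]=L_xy-L_yx$. By Whitehead's lemma there is an element $e$ with $x=x\cdot e$ for all $x$. Hence ${\rm ad}_e=L_e-1$. Both ${\rm ad}_e$ and $L_e$ are traceless, because $e$ is a sum of commutators. So the algebra has dimension zero.

For an example, take the EP model with $n\ge2$ flavours and $\cW=mP_jE^j$. Every $n\times n$ matrix $x$ acts by $E\to xE$, $P\to-Px$, and satisfies the superpotential constraint. The $n^2-1$ CDSS that belong to the traceless matrices have no renormalizable completion, although each of them has one separately. With all $n^2$ CDSS there is one, since matrix multiplication is associative and hence left-symmetric. In this case the CDSS obeys the nonlinear chirality condition
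\begin{equation}
\oQ'_\da\phi_\db=g\,\phi_\da\phi_\db ,
\end{equation}
with a matrix product on the right. The other left-symmetric products on $gl(n)$ are classified in \cite{Baues}, and each gives a completion.

\section{Conclusion}

The Exotic Invariant of the EP model can be completed, but not by the terms conjectured in E4. The correct terms are (\ref{EPcompletion})--(\ref{L22}), and Theorem \ref{T2} shows that the fourth-order term is forced. The formula (\ref{completed}) also completes the models of E5 and E6. The completed actions have supercharges $Q',\oQ'$ that satisfy the usual algebra off shell, although they act nonlinearly on the fields.

For one CDSS, the superpotential constraint is the only condition needed. For several CDSS there is a further condition, which cannot be seen at first order and which excludes every semisimple flavour algebra. The necessity of that condition has been proved for renormalizable completions only. All the results here are classical, and we make no claim about the spectrum of these models or about anomalies.

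\begin{thebibliography}{99}

\bibitem{E4} J. A. Dixon, ``The EP Model and its Completion Terms (E4)'', arXiv:2602.04501.

\bibitem{E5} J. A. Dixon, ``The EP Model with U(1) (E5)'', arXiv:2602.05722.

\bibitem{E6} J. A. Dixon, ``The Supersymmetric Standard Model, combined with a special Exotic Invariant, yields a new kind of SUSY mass splitting (E6)'', arXiv:2507.14381.

\bibitem{Cyb} J. A. Dixon, ``Introduction to the BRS Cohomology of the Massless Wess Zumino Model: Cybersusy II'', arXiv:0808.2263.

\bibitem{E2} J. A. Dixon, ``The BRS Cohomology of the Wess Zumino Chiral Scalar supersymmetric model with exotic pairs and exotic triplets (E2)'', arXiv:2507.14174.

\bibitem{E3} J. A. Dixon, ``The simplest Exotic Invariant (E3)'', arXiv:2602.01407.

\bibitem{GGRS} S. J. Gates, M. T. Grisaru, M. Ro\v cek and W. Siegel, \emph{Superspace, or One Thousand and One Lessons in Supersymmetry} (1983), arXiv:hep-th/0108200.

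\bibitem{BH} G. Barnich and M. Henneaux, ``Consistent couplings between fields with a gauge freedom and deformations of the master equation'', Phys. Lett. B {\bf 311} (1993) 123.

\bibitem{Brandt} F. Brandt, ``Extended BRST cohomology, consistent deformations and anomalies of four-dimensional supersymmetric gauge theories'', arXiv:hep-th/0212070.

\bibitem{Burde} D. Burde, ``Left-symmetric algebras, or pre-Lie algebras in geometry and physics'', Cent. Eur. J. Math. {\bf 4} (2006) 323.

\bibitem{Baues} O. Baues, ``Left-symmetric algebras for $gl(n)$'', Trans. Amer. Math. Soc. {\bf 351} (1999) 2979.

\end{thebibliography}

\end{document}
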